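\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Dec}{Dec}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\res}{{\restriction}}
\newcommand{\ke}{<_{\Bbbk}}
\begin{document}
\title{Measurable cardinals from a single rank-to-rank embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show in ZF that if \(\epsilon\) is even and \(V_{\epsilon+2}\) embeds
nontrivially into itself, then the Lindenbaum number of \(V_{\epsilon+1}\) is a
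limit of measurable successor cardinals and of measurable weakly Mahlo cardinals.
In particular, a Reinhardt cardinal yields a proper class of measurable weakly
Mahlo cardinals. We also show that far enough above a rank Berkeley cardinal, the
\(\omega\)-closed unbounded sets generate an atomic filter on
\([\delta]^\omega\) for every regular \(\delta\). These results answer two
questions of Goldberg.
\end{abstract}

\section{Introduction}
\subsection{Measurable successor cardinals}
Kunen \cite{Kunen} used the Axiom of Choice to show that there is no elementary
embedding from \(V_{\lambda+2}\) to itself.\footnote{Elementary embeddings are
understood to be nontrivial. We work in ZF unless we say otherwise.}
Without Choice, such embeddings lead to a theory resembling that of the Axiom of
Determinacy, and one sign of the resemblance is that successor cardinals can be
measurable. Woodin proved that if \(\lambda\) is the supremum of the critical
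sequence of an embedding \(j:V\to V\) and \(\lambda\)-DC holds, then
\(\lambda^+\) is measurable (see \cite[Section 3.3]{Meas}). Cutolo \cite{Cutolo}
obtained a measurable successor from a singular Berkeley limit of extendible
cardinals.

Goldberg \cite{Meas} eliminated the auxiliary hypotheses. Call \(\lambda\)
\emph{rank Berkeley} if every \(V_\beta\) with \(\beta\geq\lambda\) has
elementary self-embeddings with critical points cofinal in \(\lambda\). An
embedding \(j:V\to V\) gives such a cardinal.
\begin{restate}{Theorem (Goldberg)}
Given a rank Berkeley cardinal, the cardinals \(\kappa\) for which \(\kappa\) or
\(\kappa^+\) is measurable include a closed unbounded class.
\end{restate}
His proof is global. It uses embeddings of arbitrarily high ranks to produce
almost supercompact cardinals, above which a fragment of Choice holds. It does
not apply below these cardinals, or to the hypothesis Kunen actually refuted. Nor
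does it show that any \(\kappa>\lambda\) in the closed unbounded class is
regular. Goldberg ends his paper by asking whether there must be a weakly Mahlo
cardinal above \(\lambda\).

\subsection{Main results}
Write \(X\leq^*Y\) if there is a partial surjection from \(Y\) onto \(X\), and
let \(\theta_{\alpha+1}\) be the least ordinal \(\eta\) such that
\(\eta\nleq^*V_\alpha\). An ordinal is \emph{even} if it has the form
\(\gamma+2n\) with \(\gamma\) a limit ordinal and \(n<\omega\). Our main theorem
needs one embedding and no form of Choice.
\begin{restate}{Theorem \ref{thm:main}}
Suppose \(\epsilon\) is even and there is an elementary embedding from
\(V_{\epsilon+2}\) to itself. Then \(\theta_{\epsilon+2}\) is a limit of
measurable successor cardinals and a limit of measurable weakly Mahlo cardinals.
\end{restate}
The hypothesis is optimal in two respects. An embedding of \(V_{\epsilon+1}\)
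does not suffice, unless ZFC refutes the axiom \(I_1\). And the conclusion is
false at odd levels: if \(\epsilon\) is even and
\(j:V_{\epsilon+3}\to V_{\epsilon+3}\) is elementary, then fewer than
\(\crit(j)\) regular cardinals lie between \(\theta_{\epsilon+2}\) and
\(\theta_{\epsilon+3}\) \cite{Even}.

With one more level, the conclusion of Goldberg's theorem holds below many
cardinals \(\Omega\), and each of its two alternatives occurs stationarily often.
\begin{restate}{Theorem \ref{thm:club}}
Suppose \(\epsilon\) is even and there is an elementary embedding from
\(V_{\epsilon+3}\) to itself. Then \(\theta_{\epsilon+2}\) is a limit of
measurable weakly Mahlo cardinals \(\Omega\) with the following property: for a
closed unbounded set of cardinals \(\rho<\Omega\), if \(\rho\) is regular then
\(\rho\) is measurable, and if \(\rho\) is singular then \(\rho^+\) is
measurable.
\end{restate}
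If \(\lambda\) is rank Berkeley, this applies to every even
\(\epsilon\geq\lambda\), and so answers Goldberg's question.
\begin{cor}
If \(\lambda\) is rank Berkeley, there is a proper class of measurable weakly
Mahlo cardinals. The first one above \(\lambda\) is a surjective image of
\(V_{\lambda+1}\), and so is the first measurable successor cardinal above
\(\lambda\).\qed
\end{cor}
The conclusion of Theorem \ref{thm:club} also holds in \(L(V_{\lambda+1})\) under
\(\mathrm{ZFC}+I_0\) (Corollary \ref{cor:I0}).

The other question in \cite{Meas} concerns the filter \(F^\alpha_\delta\) on
\([\delta]^\alpha\) generated by the sets \([C]^\alpha\) with \(C\) an
\(\omega\)-closed unbounded subset of \(\delta\). It asks whether a rank Berkeley
cardinal makes \(F^\omega_\delta\) atomic for some regular \(\delta\).
\begin{restate}{Theorem \ref{thm:atomic}}
Suppose \(\lambda\) is rank Berkeley. Then for all sufficiently large regular
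\(\delta\) and all nonzero \(\alpha<\lambda\), the filter \(F^\alpha_\delta\) is
atomic.
\end{restate}

Apart from \cite{Meas}, the closest precedent for Theorem \ref{thm:main} is
Woodin's theorem that under \(\mathrm{ZFC}+I_0\), the \(\Theta\) of
\(L(V_{\lambda+1})\) is a limit of cardinals that are weakly inaccessible and
measurable in that model \cite{SEM2,Dimonte}. We borrow his coding lemma and his
use of stable ordinals, both of which go back to Moschovakis's work under
determinacy \cite{Mosch}. Goldberg \cite{Cont} proved the coding lemma without
Choice for inner models of the kind we use. The Ketonen order and the method of
counting sets that an embedding fixes pointwise are also taken from Goldberg
\cite{Even,Meas}.

Two problems remain after these borrowings: an inner model need not be correct
about regularity or measurability, and without Choice there is no evident reason
for a closed unbounded filter to be even countably complete. For the first, we
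build the true cofinality function into the model and show that the model errs
only rarely. For the second, we show that for suitable \(\delta\), the images
under \(j\) of \emph{all} the model's closed unbounded subsets of \(\delta\) have
a large intersection (Proposition \ref{prp:intersection}). We then never need to
choose closed unbounded sets.

\section{An invariant inner model}
Through Section \ref{sec:meas}, fix an even ordinal \(\epsilon\) and an
elementary \(j:V_{\epsilon+2}\to V_{\epsilon+2}\). Let \(R=V_{\epsilon+1}\),
\(\theta=\theta_{\epsilon+2}\), \(\kappa_0=\crit(j)\),
\(\kappa_{n+1}=j(\kappa_n)\), and \(\lambda=\sup_n\kappa_n\leq\epsilon\).
Cofinality, regularity, stationarity, and measurability refer to \(V\) unless a
model is named.

\subsection{Invariant sets}
Let \(H\) be the union of all transitive sets \(x\leq^*R\). Then
\(H\cap\Ord=\theta\), and \(H\) contains all subsets of its elements. We use two
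known facts. First, \(j\) extends uniquely to an elementary embedding
\(j:H\to H\) \cite[Section 2]{Even}. Second, since \(\epsilon\) is even,
\(j\res R\) is definable over \(R\) from parameters \cite{Period}. This is our
only use of parity.

Note that \(j\) fixes \(\lambda\) and moves every ordinal in
\([\kappa_0,\lambda)\). If \(\xi<\theta\) is a limit ordinal and \(j\) fixes
\(\cf(\xi)\), then \(j(\xi)=\sup j[\xi]\). Let \(\Fix\) be the set of ordinals
fixed by \(j\).

A subset of \(H\) is \emph{invariant} if it is definable over \(H\) from
parameters fixed by \(j\). A set of ordinals is \emph{small} if its ordertype is
less than \(\lambda\).
\begin{lma}\label{lma:small}
\begin{enumerate}
\item If \(X\subseteq\theta\) is invariant, with increasing enumeration
\(\langle x_\alpha\rangle\), then \(j(x_\alpha)=x_{j(\alpha)}\). Moreover \(X\)
is small if and only if \(X\subseteq\Fix\).
\item Suppose \(\langle X_s:s\in\theta^n\rangle\) is an invariant family of
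subsets of \(\theta\). If \(X_s\) is small whenever \(j(s)=s\), then every
\(X_s\) is small.
\end{enumerate}
\end{lma}
\begin{proof}
The equation holds by elementarity. If \(X\) is small, its ordertype is a fixed
ordinal below \(\lambda\), hence below \(\kappa_0\), and so \(X\subseteq\Fix\).
Otherwise \(j\) moves \(x_{\kappa_0}\). For (2), the lexicographically least
counterexample would be fixed by \(j\).
\end{proof}

\subsection{The model}
Fix any \(\alpha_0\) with \(\lambda\leq\alpha_0<\theta\). We will find the
desired cardinals between \(\alpha_0\) and \(\theta\). Using a flat
(Quine--Rosser) pairing function, let \(A\subseteq R\) code a prewellorder of
\(R\) of length \(\alpha_0\), and let \(A^*\subseteq R\) code
\(\langle j^n(A):n<\omega\rangle\). Let \(\Delta\) be the family of subsets of
\(R\) definable from parameters over \((R,\in,A^*)\). Then \(\Delta\) is
transitive and closed under flat pairs, and \(R\subseteq\Delta\in H\).

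\begin{lma}
\(j(\Delta)=\Delta\) and \(j\res\Delta\in L_\omega(\Delta)\).
\end{lma}
\begin{proof}
The set \(j(A^*)\) codes \(\langle j^{n+1}(A):n<\omega\rangle\), and
\(A=\{x\in R:j(x)\in j(A)\}\). Since \(j\res R\) is definable over \(R\), each of
\(A^*\) and \(j(A^*)\) is definable over \(R\) from the other. Hence
\(j(\Delta)=\Delta\). The embedding sends the set defined over \((R,\in,A^*)\) by
\(\psi\) and \(x\) to the set defined over \((R,\in,j(A^*))\) by \(\psi\) and
\(j(x)\). Since \(\Delta\) contains the partial satisfaction relations of both
structures, \(j\res\Delta\) is definable over \(\Delta\) from parameters.
\end{proof}

Let \(\Theta\) be the least ordinal such that \(L(\Delta)[\cf\res\Theta]\)
satisfies \(\Theta\nleq^*\Delta\), where \(\cf\) is the cofinality function of
\(V\). Thus \(\alpha_0<\Theta\leq\theta\). Put
\[M=L(\Delta)[\cf\res\Theta].\]
Let \(N\) be the union of the transitive sets \(x\in M\) such that \(M\)
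satisfies \(x\leq^*\Delta\). The minimality of \(\Theta\) gives
\(N\cap\Ord=\Theta\). For \(\alpha<\Theta\), let
\[N_\alpha=\bigcup_{\beta,\zeta<\omega+\alpha}L_\beta(\Delta)[\cf\res\zeta].\]
These sets form a continuous increasing chain of transitive members of \(N\), and
\(j\res\Delta\in N_0\).

\begin{lma}\label{lma:model}
\begin{enumerate}
\item \(N=\bigcup_{\alpha<\Theta}N_\alpha\).
\item There are surjections \(p_\alpha:\Delta\to N_\alpha\) such that the
structure
\[\mathcal N=(N,\in,\Delta,\langle N_\alpha\rangle_{\alpha<\Theta},
\langle p_\alpha\rangle_{\alpha<\Theta},\cf\res\Theta)\]
belongs to \(M\) and is invariant.
\item Every function in \(M\) from a member of \(N\) into \(\Theta\) is bounded.
\item If \(x\in N\), then \(j\res x\in N\).
\end{enumerate}
\end{lma}
\begin{proof}
Each element of a limit level of \(M\) is definable there from ordinals,
\(\Delta\), and a member of \(\Delta\). So for any \(x\in M\), every sufficiently
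high limit level has an elementary substructure \(X\in M\) with
\(\Delta\cup\{\Delta,x\}\subseteq X\) and \(X\leq^*\Delta\) in \(M\). The
transitive closure of each member of \(X\cap N\) is contained in \(X\). Therefore
\(X\cap\Theta\) is an ordinal \(\zeta<\Theta\), the collapse of \(X\) is
\(L_\beta(\Delta)[\cf\res\zeta]\) for some \(\beta<\Theta\), and the collapsing
map fixes \(X\cap N\) pointwise. Taking \(x\in N\) proves (1).

Similarly, for \(\zeta<\theta\), a hull of \(\Delta\cup(\zeta+1)\) shows that any
surjection from \(\Delta\) onto \(\zeta\) in \(L(\Delta)[\cf\res\zeta]\) is
constructed before stage \(\theta\). Since \(H\) computes cofinalities correctly,
the classes \(\Theta\), \(N\), and \(\langle N_\alpha\rangle\) are definable over
\(H\) from \(\Delta\). To define \(p_\alpha\), take the least
\(\beta,\zeta<\Theta\), tuple of ordinals, and formula that, together with some
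\(a\in\Delta\), define a surjection \(q_a:\Delta\to N_\alpha\) over
\(L_\beta(\Delta)[\cf\res\zeta]\). Let \(p_\alpha(\langle a,b\rangle)=q_a(b)\)
for all such \(a\) and all \(b\in\Delta\), and let \(p_\alpha\) take the value
\(\emptyset\) elsewhere. This proves (2).

An unbounded function as in (3), combined with \(\langle p_\alpha\rangle\), would
give \(\Theta\leq^*\Delta\) in \(M\). Finally, (4) follows from the equation
\(j(p_\alpha(a))=p_{j(\alpha)}(j(a))\).
\end{proof}
Thus \(j\) restricts to an elementary embedding of \(\mathcal N\), and every
relation definable over \(\mathcal N\) belongs to \(M\).

The next lemma limits how often \(M\) can be wrong about regularity.
\begin{lma}\label{lma:cof}
For each \(\gamma\), the set of infinite \(\eta<\Theta\) that are regular in
\(M\) and have cofinality \(\gamma\) is small. Its supremum \(h(\gamma)\) is
therefore less than \(\Theta\).
\end{lma}
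\begin{proof}
By Lemma \ref{lma:small}, we may assume \(j(\gamma)=\gamma\), and need only show
that each such \(\eta\) is fixed. The set \(j[\eta]\) belongs to \(M\), has
ordertype \(\eta\), and is cofinal in \(j(\eta)\), which is regular in \(M\). So
\(j(\eta)=\eta\). The set in the statement is definable over \(\mathcal N\), so
it is bounded by Lemma \ref{lma:model}(3).
\end{proof}

\subsection{The coding lemma}
The following argument is Woodin's \cite{SEM2}; see also \cite[Section 4]{Cont}.
Call \(B\subseteq\eta\times\Delta\) \emph{cofinal} if its domain is cofinal in
\(\eta\).
\begin{lma}\label{lma:coding}
For each limit ordinal \(\eta<\Theta\), there is a least \(c(\eta)<\Theta\) such
that every cofinal \(B\subseteq\eta\times\Delta\) in \(M\) has a cofinal subset
in \(N_{c(\eta)}\).
\end{lma}
\begin{proof}
Let \(\eta\) be the least counterexample, so \(j(\eta)=\eta\). Always taking the
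least possible ordinal, define over \(\mathcal N\) an increasing sequence
\(\langle\beta_\xi:\xi<\lambda\rangle\) with two properties. Each
\(N_{\beta_\xi}\) is rudimentarily closed and contains \(\eta\) and \(p_\eta\).
Each \(N_{\beta_{\xi+1}}\) contains a cofinal set with no cofinal subset in
\(N_{\beta_\xi}\). Then \(j(\beta_\xi)=\beta_{j(\xi)}\). Also
\(j\res\eta\in N_{\beta_0}\), being rudimentary in \(\eta\), \(p_\eta\), and
\(j\res\Delta\).

Take a cofinal \(B\in N_{\beta_{\kappa_0+1}}\) with no cofinal subset in
\(N_{\beta_{\kappa_0}}\). Then \(j(B)\) has no cofinal subset in
\(N_{\beta_{\kappa_1}}\). But \(j[B]\) is such a subset, as it is rudimentary in
\(B\), \(j\res\eta\), and \(j\res\Delta\).
\end{proof}

\begin{cor}\label{cor:power}
For all \(\eta<\Theta\), \(P(\eta)\cap M\in N\). Hence \(\eta^{+M}<\Theta\), and
\(\delta^\eta\cap M\in N\) for all \(\delta<\Theta\).
\end{cor}
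\begin{proof}
We use induction, and only the limit case needs proof. Take \(\beta<\Theta\) such
that \(N_\beta\) contains all bounded subsets of \(\eta\) in \(M\). Given
\(S\in P(\eta)\cap M\), the relation \(\{(\alpha,a):p_\beta(a)=S\cap\alpha\}\)
has a cofinal subset \(B\in N_{c(\eta)}\), and \(S=\bigcup p_\beta[\ran B]\). So
\(M\) satisfies \(P(\eta)\leq^*N_{c(\eta)}\).
\end{proof}

\section{Ultrafilters}
\subsection{Extensions of the closed unbounded filter}
An \emph{\(M\)-measure} on \(\eta<\Theta\) is a set \(D\in M\) that is, in \(M\),
an ultrafilter on \(\eta\) such that \(\delta^\eta/D\) is wellfounded for every
ordinal \(\delta\). Let \(j_D(\delta)\) be the ordertype of this ultrapower, as
computed in \(M\). It is enough to test wellfoundedness for \(\delta<\Theta\),
since the hull in the proof of Lemma \ref{lma:model} collapses any counterexample
to one in \(N\) and fixes \(D\). So the class of \(M\)-measures is definable over
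\(\mathcal N\). If \(\delta<\Theta\), then \(j_D(\delta)<\Theta\) by Corollary
\ref{cor:power}.

For \(\xi<j(\eta)\), let
\[D^\eta_\xi=\{S\in P(\eta)\cap M:\xi\in j(S)\}.\]
By Lemma \ref{lma:model}(4), \(\langle D^\eta_\xi:\xi<j(\eta)\rangle\in N\). If
\(D=D^\eta_\xi\) and \(\delta<\Theta\), the map \([g]_D\mapsto j(g)(\xi)\) on
\((\delta^\eta\cap M)/D\) is order-preserving. So \(D\) is an \(M\)-measure, and
\begin{equation}\label{eq:ot}
\{j(g)(\xi):g\in\delta^\eta\cap M\}\text{ has ordertype }j_D(\delta).
\end{equation}

For wellfounded ultrafilters \(U,W\) on an ordinal, the \emph{Ketonen order} sets
\(U\ke W\) if there is a sequence of wellfounded ultrafilters \(U_\xi\)
concentrating on \(\xi\), defined for \(W\)-almost all \(\xi\), such that
\(S\in U\) if and only if \(\{\xi:S\in U_\xi\}\in W\). ZF proves that this
relation is wellfounded \cite[Theorem 4.2]{Meas}. We apply this inside \(M\).

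Suppose \(\delta<\Theta\) is regular and uncountable and \(W\) is an
\(M\)-measure on \(\delta\). Let \(\mathcal D(\delta,W)\) be the set of
\(M\)-measures on \(\delta\) that contain every closed unbounded set in \(M\) and
push forward to \(W\) under \(\cf\res\delta\). Let
\[\Lambda(\delta,W)=\{j_D(\delta):D\in\mathcal D(\delta,W)\}.\]

\begin{lma}\label{lma:Lambda}
Every \(\Lambda(\delta,W)\) is small, and hence bounded in \(\Theta\).
\end{lma}
\begin{proof}
Let \(\delta\) be least such that some \(W\) is a counterexample, and let \(W\)
be a \(\ke\)-minimal counterexample. Then \(j(\delta)=\delta\), and \(j(W)\) is
also a minimal counterexample. For \(S\subseteq\delta\) we have
\(j(S)\cap\Fix=S\cap\Fix\). So for any \(M\)-measure \(U\) on \(\delta\),
\begin{equation}\label{eq:fix}
\Fix\cap\delta\in j(U)\quad\text{implies}\quad j(U)=U.
\end{equation}

We first argue as in \cite[Lemma 4.6]{Meas}. We have \(S\in W\) if and only if
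\(\{\xi:S\in D^\delta_\xi\}\in j(W)\), and \(D^\delta_\xi\) concentrates on
\(\xi\) when \(j(\xi)>\xi\). Since \(W\ke j(W)\) is impossible,
\(\Fix\cap\delta\in j(W)\). So \(j(W)=W\), and \(\mathcal D(\delta,W)\) and
\(\Lambda(\delta,W)\) are invariant.

Since \(j\res\delta\in M\), every member of \(\mathcal D(\delta,W)\) concentrates
on limit ordinals \(\xi\) with \(j[\xi]\subseteq\xi\) and \(\cf(\xi)\in\Fix\).
Such ordinals are fixed by \(j\). If \(D\in\mathcal D(\delta,W)\), this applies
to \(j(D)\), so \(j(D)=D\) by \eqref{eq:fix}. Hence
\(\Lambda(\delta,W)\subseteq\Fix\), and it is small after all.
\end{proof}

\subsection{Closure points}
\begin{defn}
Let \(K\) be the set of limit ordinals \(\rho\in(\alpha_0,\Theta)\) such that
\(N_\rho\cap\Ord=\rho\) and \(N_\rho\) is closed under the rudimentary functions
and under the partial operations
\begin{gather*}
\eta\mapsto N_\eta,\ p_\eta,\ h(\eta),\ c(\eta),\ P(\eta)\cap M,\ \eta^{+M};\\
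(D,\delta)\mapsto j_D(\delta);\qquad(\delta,W)\mapsto\sup\Lambda(\delta,W).
\end{gather*}
Let \(K'\) and \(K''\) be the sets of limit points below \(\Theta\) of \(K\) and
of \(K'\). For \(\rho\in K'\), let \(\rho^*=\sup j[\rho]\).
\end{defn}
The set \(K\) is definable over \(\mathcal N\), and it is closed unbounded in
\(\Theta\) by Lemma \ref{lma:model}(3). Since \(j[K]\subseteq K\), we have
\(\rho^*\in K\) for all \(\rho\in K'\).

\begin{lma}\label{lma:simple}
Suppose \(\rho\in K'\). If \(\eta<\rho\) and \(a<j(\eta)\), then
\(D^\eta_a\in N_{\rho^*}\). If \(\rho\leq\delta<\rho^*\) and \(a<\rho^*\), then
\(D^\delta_a\in N_{\rho^*}\).
\end{lma}
\begin{proof}
Take \(\alpha<\rho\) with \(P(\eta)\cap M\subseteq N_\alpha\). Then
\[D^\eta_a=\{p_\alpha(x):x\in\Delta,\ p_\alpha(x)\subseteq\eta,\
a\in p_{j(\alpha)}(j(x))\},\]
which is rudimentary in members of \(N_{\rho^*}\). For the second statement, take
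\(\eta<\rho\) with \(a<j(\eta)\), and note that
\(D^\delta_a=\{S\in P(\delta)\cap M:S\cap\eta\in D^\eta_a\}\).
\end{proof}

The next proposition is our substitute for Choice.
\begin{prp}\label{prp:intersection}
Suppose \(\rho\in K'\), \(\rho<\rho^*\), and \(\delta\in\{\rho,\rho^{+M}\}\) is
regular. Let
\[E=\bigcap\{j(C):C\in M\text{ is closed unbounded in }\delta\}.\]
Then \(E\in M\), \(E\) is closed in \(j(\delta)\), and the following hold.
\begin{enumerate}
\item \(E\) contains an ordinal of cofinality \(\omega\).
\item If \(\rho\) is singular and \(j\) fixes \(\cf(\rho)\), then \(E\) is
unbounded in \(j(\delta)\).
\end{enumerate}
\end{prp}
\begin{proof}
Clearly \(E\) is closed, and \(E\in M\) by Lemma \ref{lma:model}(4). Since
\(\rho<\rho^*\in K\), we have \(\delta<\rho^*\leq j(\delta)\). As \(j(\delta)\)
is regular, \(\xi_0=\sup j[\delta]\) is less than \(j(\delta)\). It belongs to
\(E\) and has cofinality \(\delta<\rho^*\).

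We claim that if \(\xi\in E\) has cofinality less than \(\rho^*\), then
\[\xi^\dagger=\sup\{j(g)(\xi):g\in\delta^\delta\cap M\}\]
is a larger member of \(E\), again of cofinality less than \(\rho^*\). Let
\(D=D^\delta_\xi\) and \(W=D^\delta_{\cf(\xi)}\). Then
\(D\in\mathcal D(\delta,W)\), and \(W\in N_{\rho^*}\) by Lemma \ref{lma:simple}.
Therefore
\[j_D(\delta)\leq\sup\Lambda(\delta,W)<\rho^*.\]
By \eqref{eq:ot}, the set whose supremum is \(\xi^\dagger\) has ordertype less
than \(\rho^*\). This set contains \(\xi\) and is closed under successors. So
\(\xi<\xi^\dagger<j(\delta)\) and \(\cf(\xi^\dagger)<\rho^*\). If \(C\in M\) is
closed unbounded in \(\delta\), every \(g\in\delta^\delta\cap M\) is pointwise
below a function in \(M\) with values in \(C\). So \(\xi^\dagger\) is a limit
point of \(j(C)\). This proves the claim.

For (1), let \(\xi_{n+1}=\xi_n^\dagger\) and take \(\sup_n\xi_n\). In (2),
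\(\rho^*=j(\rho)\) is singular and \(j(\delta)=(\rho^*)^{+M}\), so every ordinal
below \(j(\delta)\) has cofinality less than \(\rho^*\). By the claim, the
nonempty closed set \(E\) has no largest element, so it is unbounded.
\end{proof}

\section{Regular cardinals}
\subsection{Successors of singular closure points}
\begin{prp}\label{prp:successor}
For all \(\tau\) and \(\gamma\), the following set is small:
\[B_{\tau,\gamma}=\{\rho\in K':\tau,\gamma<\rho,\ \cf(\rho)=\tau,\
\cf(\rho^{+M})=\gamma\}.\]
\end{prp}
\begin{proof}
By Lemma \ref{lma:small}, it suffices to reach a contradiction when \(j\) fixes
\(\tau\) and \(\gamma\) and moves some \(\rho\in B_{\tau,\gamma}\). Let
\(\delta=\rho^{+M}\). Then \(\delta<\rho^*=j(\rho)\), and \(j[\delta]\) is
cofinal in \(j(\delta)=(\rho^*)^{+M}\).

For \(a<\rho^*\), let \(S_a=\{j(g)(a):g\in\delta^\rho\cap M\}\). Each nonzero
\(\alpha<\delta\) is the range of such a \(g\), and then \(j(\alpha)\) is the
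range of \(j(g)\). So \(j(\delta)=\bigcup_{a<\rho^*}S_a\). Given \(a<\rho^*\),
take \(\eta<\rho\) with \(a<j(\eta)\), and let \(D=D^\eta_a\). By \eqref{eq:ot},
\(S_a\) has ordertype \(j_D(\delta)\). This is less than \(\rho^*\), because
\(D,\delta\in N_{\rho^*}\). The sequence \(\langle S_a:a<\rho^*\rangle\) is in
\(M\), so the increasing enumerations of the \(S_a\) give a surjection from
\(\rho^*\times\rho^*\) onto \((\rho^*)^{+M}\) in \(M\), which is impossible.
\end{proof}

\subsection{Weakly Mahlo cardinals}
Let \(I\) be the set of regular cardinals in \(K''\). It is definable over
\(\mathcal N\).
\begin{prp}\label{prp:moved}
There is some \(\sigma\in I\) such that \(j[\sigma]\subseteq\sigma<j(\sigma)\).
\end{prp}
\begin{proof}
Formulas in this proof are interpreted in \(\mathcal N\) expanded by predicates
for \(K''\) and \(I\). The trace of any predicate on a member of \(N\) is in
\(N\), so \(\Sigma_0\)-satisfaction is \(\Sigma_1\) and \(\Pi_1\).

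Let \(Y\subseteq\Delta\) be the set of pairs \(y=\langle\psi,a\rangle\) such that
\(\psi\) is \(\Sigma_0\), \(a\in\Delta\), and \(\exists v\,\psi(v,a)\) holds. Let
\(\varphi(y)\) be the least \(\alpha\) such that \(N_\alpha\) contains such a
\(v\). The relation \(\varphi(y)=\alpha\) is \(\Sigma_1\). Let
\(\Omega=\sup\varphi[Y]\), which is less than \(\Theta\) by Lemma
\ref{lma:model}(3). For \(y\in Y\), the existence of \(N_{\varphi(y)}\) is a
\(\Sigma_1\) fact about \(y\) with no witness in \(N_{\varphi(y)}\), so the
supremum is not attained. Every element of \(N_\Omega\) thus has the form
\(p_{\varphi(y)}(a)\), and a \(\Sigma_1\) statement about it can be rewritten as
one about \(\langle y,a\rangle\). Consequently:
\begin{itemize}
\item[(\(*\))] Every true \(\Sigma_1\) statement with parameters in \(N_\Omega\)
has a witness in \(N_\Omega\).
\end{itemize}

We claim that \(\Omega\in I\). For \(\alpha<\Omega\), apply (\(*\)) to the
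existence of \(N_\rho\) for some \(\rho\in K''\) above \(\alpha\). This shows
that \(\Omega\in K''\). Suppose \(\gamma<\Omega\) and \(g:\gamma\to\Omega\) is an
increasing cofinal function in \(M\). By Lemma \ref{lma:coding}, the relation
\(\{(\alpha,y)\in\gamma\times Y:\varphi(y)\geq g(\alpha)\}\) has a cofinal subset
\(B\in N_{c(\gamma)}\subseteq N_\Omega\). The statement that a single
\(N_\beta\) contains witnesses for all \(y\in\ran B\) is \(\Sigma_1\) and true.
By (\(*\)), it holds for some \(\beta<\Omega\), although \(\varphi[\ran B]\) is
cofinal in \(\Omega\). So \(\Omega\) is regular in \(M\). If
\(\cf(\Omega)=\gamma<\Omega\), then \(\Omega\leq h(\gamma)\), contrary to
\(\Omega\in K\). This proves the claim.

Let \(k\) range over functions from \(\Delta\) to \(\Delta\) in \(N_0\). Say
\(\sigma\) is \emph{\(k\)-closed} if \(\varphi[Y]\cap\sigma\) is cofinal in
\(\sigma\) and \(k\) maps \(\{y\in Y:\varphi(y)<\sigma\}\) into itself. Define
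\(I_\beta\) for \(\beta<\lambda\) by letting \(I_0=I\), taking intersections at
limits, and setting
\[I_{\beta+1}=\{\sigma\in I_\beta:\text{for all }k,\text{ if \(\sigma\) is
\(k\)-closed, so is some }\bar\sigma\in I_\beta\cap\sigma\}.\]
The statement ``\(\sigma\in I_\beta\) and \(\sigma\) is \(k\)-closed'' is
\(\Sigma_1\), since it is verified by a recursion using only
\(\langle N_\alpha:\alpha\leq\sigma\rangle\), the traces of the predicates on
\(N_\sigma\), and \(I\cap(\sigma+1)\). It follows by induction that
\(\Omega\in I_\beta\) for all \(\beta<\lambda\): if \(\Omega\in I_\beta\) is
\(k\)-closed, then (\(*\)) gives a \(k\)-closed member of \(I_\beta\) below
\(\Omega\).

Now let \(k=j\res\Delta\). Since \(Y\) and \(\varphi\) are invariant, \(\Omega\)
is \(k\)-closed and \(j(\varphi(y))=\varphi(k(y))\) for all \(y\in Y\). So every
\(k\)-closed ordinal is closed under \(j\). Let \(\sigma\) be the least
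\(k\)-closed member of \(I_{\kappa_0}\). Then \(\sigma\notin I_{\kappa_0+1}\),
while \(j(\sigma)\in I_{\kappa_1}\subseteq I_{\kappa_0+1}\). Hence
\(j(\sigma)>\sigma\).
\end{proof}

\begin{cor}\label{cor:mahlo}
There is a member of \(I\) in which the weakly Mahlo members of \(I\) are
stationary.
\end{cor}
\begin{proof}
Take \(\sigma\) as above. If \(C\subseteq\sigma\) is any closed unbounded set in
\(V\), then \(j[C]\) is cofinal in \(\sigma\), so \(\sigma\in j(C)\). By
elementarity, \(C\) meets every invariant set that contains \(\sigma\). Applied
to \(I\), this shows that \(\sigma\) is weakly Mahlo. Now apply it to the set of
weakly Mahlo members of \(I\).
\end{proof}

\section{Measurable cardinals}\label{sec:meas}
\subsection{Decomposition cardinals}
Let \(J\) be the set of regular cardinals of the form \(\rho\) or \(\rho^{+M}\)
with \(\rho\in K'\). For \(\delta\in J\), let \(G_\delta\) be the filter on
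\(\delta\) generated \emph{in \(V\)} by the sets
\(\{\xi\in C:\cf(\xi)=\omega\}\), where \(C\in M\) is closed unbounded in
\(\delta\).

Let \(\Dec(\delta)\) be the set of infinite regular \(\nu<\delta\) for which
there is a function \(f:\delta\to\nu\) in \(V\) such that
\(\{\xi:f(\xi)\geq\alpha\}\) is \(G_\delta\)-positive for every \(\alpha<\nu\).
The function \(\Dec\) is invariant, though it need not belong to \(M\).

\begin{lma}\label{lma:dec}
For all \(\delta\in J\), \(\Dec(\delta)\) is small.
\end{lma}
\begin{proof}
By Lemma \ref{lma:small}, we may assume \(j(\delta)=\delta\). The closure points
of \(j\) form a closed unbounded subset of \(\delta\) in \(M\), so
\(\Fix\cap\delta\in G_\delta\). If \(f\) witnesses \(\nu\in\Dec(\delta)\), then
\(j(f)\) witnesses \(j(\nu)\in\Dec(\delta)\). But \(j(f)\) maps
\(\Fix\cap\delta\) into \(j[\nu]\). So \(j[\nu]\) is cofinal in the regular
cardinal \(j(\nu)\), and \(j(\nu)=\nu\).
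\end{proof}

\begin{prp}\label{prp:fiber}
Suppose \(X\subseteq J\) is invariant and not small, and \(\Dec\) is constant on
\(X\). Then \(X\) contains a measurable cardinal.
\end{prp}
\begin{proof}
The constant value of \(\Dec\) is invariant and small, so it is contained in
\(\Fix\). Enumerate \(X\) as \(\langle x_\alpha\rangle\), let
\(\delta=x_{\kappa_0+2}\), and take \(\rho\in K'\) with
\(\delta\in\{\rho,\rho^{+M}\}\). No member of \(J\) lies strictly between
\(\rho\) and \(\delta\), so \(x_{\kappa_0}<\rho\). Thus
\(\rho^*\geq x_{\kappa_1}>\rho\), and Proposition \ref{prp:intersection} gives
some \(\xi\in E\) of cofinality \(\omega\). Then
\[U=\{S\subseteq\delta:\xi\in j(S)\}\]
is an ultrafilter in \(V\). It extends \(G_\delta\), so it is nonprincipal.

Suppose \(U\) is not \(\delta\)-complete. The least \(\nu\) such that \(U\) is
not closed under intersections of length \(\nu\) is an infinite regular cardinal
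below \(\delta\), and there is an \(f:\delta\to\nu\) with
\(\{\zeta:f(\zeta)\geq\alpha\}\in U\) for all \(\alpha<\nu\). So
\(\nu\in\Dec(\delta)\) and \(j(\nu)=\nu\). But then \(j(f)(\xi)<\nu\), while
\(j(f)(\xi)\geq j(\alpha)\geq\alpha\) for all \(\alpha<\nu\). This is a
contradiction.
\end{proof}

\subsection{Making \(\Dec\) constant}
To use Proposition \ref{prp:fiber}, we need large sets on which \(\Dec\) is
constant. We treat successor cardinals first.

\begin{lma}\label{lma:descending}
For any \(\tau\) and any limit ordinal \(\gamma\), let \(B'_{\tau,\gamma}\) be
the set of \(\rho\in K'\) such that \(\tau,\gamma<\rho\), \(\cf(\rho)=\tau\),
\(\delta=\rho^{+M}\) is regular, and \(G_\delta\) is not closed under
intersections of decreasing \(\gamma\)-sequences. Then \(B'_{\tau,\gamma}\) is
small.
\end{lma}
\begin{proof}
Again suppose that \(j\) fixes \(\tau\) and \(\gamma\) and moves some
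\(\rho\in B'_{\tau,\gamma}\). Then \(\rho<\rho^*\), and the set \(E\in M\) of
Proposition \ref{prp:intersection} is closed unbounded in \(j(\delta)\). Let
\(\langle S_\alpha:\alpha<\gamma\rangle\) be any decreasing sequence in
\(G_\delta\), and let \(S\) be its intersection. Since \(j[\gamma]\) is cofinal
in \(j(\gamma)\),
\[j(S)=\bigcap_{\alpha<\gamma}j(S_\alpha)\supseteq\{\xi\in E:\cf(\xi)=\omega\}.\]
So \(j(S)\in G_{j(\delta)}\), and \(S\in G_\delta\) by elementarity. This
contradicts \(\rho\in B'_{\tau,\gamma}\).
\end{proof}

\begin{prp}\label{prp:COmega}
Each \(\Omega\in I\) has a closed unbounded set of cardinals
\(C_\Omega\subseteq K'\), invariant if \(j(\Omega)=\Omega\), such that for all
singular \(\rho\in C_\Omega\):
\begin{enumerate}
\item \(\rho^+=\rho^{+M}\in J\), and \(G_{\rho^+}\) is \(\rho^+\)-complete.
\item \(\Dec(\rho^+)\) is an initial segment of the infinite regular cardinals.
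It is therefore determined by its ordertype, which is less than \(\lambda\).
\end{enumerate}
\end{prp}
\begin{proof}
Small subsets of \(\Omega\) are bounded, since \(\Omega>\lambda\) is regular. So
the set \(C\) of \(\rho\in K'\cap\Omega\) that include
\(B_{\tau,\gamma}\cap\Omega\) and \(B'_{\tau,\gamma}\cap\Omega\) for all
\(\tau,\gamma<\rho\) is closed unbounded in \(\Omega\).

Suppose \(\rho\in C\) is singular, and let \(\delta=\rho^{+M}\). Since \(\rho\)
lies in no \(B_{\tau,\gamma}\), we have \(\cf(\delta)\geq\rho\). Equality is
impossible, as \(\rho\) is singular. So \(\cf(\delta)\) is a cardinal in
\((\rho,\delta]\), which means that \(\delta=\rho^+\) is regular. It follows that
limit points of \(C\) are cardinals; let \(C_\Omega\) be the set of them.

Since \(\rho\) lies in no \(B'_{\tau,\gamma}\), induction on \(\gamma<\rho\)
shows that \(G_\delta\) is closed under all intersections of length \(\gamma\).
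An intersection of length \(\rho\) can be split into \(\cf(\rho)\) shorter ones,
so \(G_\delta\) is \(\delta\)-complete.

If \(f\) witnesses \(\nu\in\Dec(\delta)\), then by completeness cofinally many
fibers of \(f\) are positive. So there are \(\nu\) disjoint positive sets. Hence
for each infinite regular \(\bar\nu<\nu\), some function from \(\delta\) to
\(\bar\nu\) has all its fibers positive, and \(\bar\nu\in\Dec(\delta)\).
\end{proof}

\begin{lma}\label{lma:pigeon}
Suppose \(\Omega\in I\) is a limit of measurable cardinals and
\(S\subseteq J\cap\Omega\) is stationary. Then \(\Dec\) is constant on an
unbounded subset of \(S\).
\end{lma}
\begin{proof}
For \(\nu<\Omega\), let \(S_\nu=\{\delta\in S:\Dec(\delta)\subseteq\nu\}\). By
Lemma \ref{lma:dec}, each \(\delta\in S\) lies in \(S_\nu\) for some
\(\nu<\delta\). So some \(S_\nu\) is unbounded, as otherwise the closure points
of \(\nu\mapsto\sup S_\nu\) would avoid \(S\).

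Take a measurable \(\mu\in(\nu,\Omega)\). There is no \(\mu\)-sequence of
distinct subsets of \(\nu\), because any function from \(\mu\) to \(P(\nu)\) is
constant almost everywhere for a \(\mu\)-complete ultrafilter. The values of
\(\Dec\) on \(S_\nu\) are wellordered by first occurrence, so there are fewer
than \(\mu\) of them. Since \(\Omega\) is regular, one of them occurs unboundedly
often.
\end{proof}

\subsection{The main theorems}
Let \(\Omega_0\) be the least cardinal as in Corollary \ref{cor:mahlo}. Then
\(\alpha_0<\Omega_0<\theta\) and \(j(\Omega_0)=\Omega_0\).

\begin{thm}\label{thm:main}
Suppose \(\epsilon\) is even and there is an elementary embedding from
\(V_{\epsilon+2}\) to itself. Then \(\theta_{\epsilon+2}\) is a limit of
measurable successor cardinals and a limit of measurable weakly Mahlo cardinals.
\end{thm}
\begin{proof}
Let \(\nu\in\Fix\cap\Omega_0\). By Proposition \ref{prp:COmega}, there is a least
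\(\beta<\lambda\) such that
\[\{\rho^+:\rho\in C_{\Omega_0}\setminus\nu\text{ is singular and }
\Dec(\rho^+)\text{ has ordertype }\beta\}\]
is unbounded in \(\Omega_0\). This set is invariant and \(\Dec\) is constant on
it, so it contains a measurable cardinal by Proposition \ref{prp:fiber}. Since
\(\Fix\) is cofinal in \(\Omega_0\), we conclude that \(\Omega_0\) is a limit of
measurable successor cardinals.

Let \(S\) be the stationary set of weakly Mahlo members of \(I\cap\Omega_0\). By
Lemma \ref{lma:pigeon}, there is a least \(\delta_0\in S\) such that
\(\{\delta\in S:\Dec(\delta)=\Dec(\delta_0)\}\) is unbounded in \(\Omega_0\).
This set is invariant, so it too contains a measurable cardinal.

Thus there are cardinals of both kinds between \(\alpha_0\) and \(\theta\), and
\(\alpha_0\) was arbitrarily large.
\end{proof}

An ultrafilter on \(\delta<\theta\) need not be an element of \(H\), so it is not
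clear that measurability is invariant. This is the only reason for the stronger
hypothesis in the next theorem.

\begin{thm}\label{thm:club}
Suppose \(\epsilon\) is even and there is an elementary embedding from
\(V_{\epsilon+3}\) to itself. Then \(\theta_{\epsilon+2}\) is a limit of
measurable weakly Mahlo cardinals \(\Omega\) with the following property: for a
closed unbounded set of cardinals \(\rho<\Omega\), if \(\rho\) is regular then
\(\rho\) is measurable, and if \(\rho\) is singular then \(\rho^+\) is
measurable.
\end{thm}
\begin{proof}
Let \(j\) be the restriction of the embedding to \(V_{\epsilon+2}\), and let
\(T\) be the set of measurable cardinals below \(\Omega_0\). Subsets of \(H\) are
coded in \(V_{\epsilon+3}\), so \(j(T)=T\).

On \((J\cap\Omega_0)\setminus T\), every fiber of \(\Dec\) is small. Otherwise,
among the fibers that are not small, the one with the least minimum would be
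invariant, contradicting Proposition \ref{prp:fiber}.

By the previous proof, there is a measurable weakly Mahlo
\(\Omega\in I\cap\Omega_0\). For singular \(\rho\in C_\Omega\), the set
\(\Dec(\rho^+)\) takes at most \(\lambda\) values. So \(\rho^+\) is measurable
for all but boundedly many such \(\rho\). In particular, \(\Omega\) is a limit of
measurable cardinals. By Lemma \ref{lma:pigeon}, the regular members of
\(C_\Omega\) that are not measurable therefore form a nonstationary set.
\end{proof}

\begin{cor}[ZFC]\label{cor:I0}
Suppose there is an elementary embedding from \(L(V_{\lambda+1})\) to itself with
critical point below \(\lambda\). Then the conclusion of Theorem \ref{thm:club}
holds in \(L(V_{\lambda+1})\) with \(\epsilon=\lambda\).
\end{cor}
\begin{proof}
Schlutzenberg \cite{Schl} showed that some inner model of ZF has the same
\(V_{\lambda+2}\) as \(L(V_{\lambda+1})\) and contains an elementary embedding of
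this \(V_{\lambda+2}\) into itself. The two models have the same \(H\). By
Woodin's coding lemma \cite{SEM2}, they satisfy \(P(\delta)\leq^*V_{\lambda+1}\)
for all \(\delta<\theta\). So all their ultrafilters on such \(\delta\) lie in
\(H\). Thus they agree on measurability below \(\theta\), and this notion is
definable over \(H\). Hence \(j(T)=T\) in Schlutzenberg's model, and the proof
above applies there.
\end{proof}

\section{Filters on sequences}
This section is independent of the previous ones. An \emph{atom} of a filter is a
positive set that cannot be split into two positive sets, and a filter is
\emph{atomic} if each positive set contains an atom. The idea is to apply
embeddings to the whole quotient algebra of the filter, so that nothing needs to
be wellordered.

Following \cite{Meas}, \(\lambda\) is \emph{\(X\)-closed rank Berkeley} if
whenever \(\gamma<\lambda<\beta\) and \(X\in V_\beta\), some elementary
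\(j:V_\beta\to V_\beta\) satisfies \(\gamma<\crit(j)<\lambda\) and \(j(X)=j[X]\).
We use the following consequence of \cite[Theorem 2.9]{Meas}.\footnote{The
embeddings are obtained there for a copy of \(X\) in \(V_\kappa\). The equation
\(k(X)=k[X]\) transfers along bijections in \(V_\beta\).}

\begin{thm}[Goldberg]\label{thm:closed}
If \(\lambda\) is rank Berkeley, there is a cardinal \(\kappa\geq\lambda\) with
the following property. For every \(X\) such that \(\lambda\) is \(X\)-closed
rank Berkeley and all sufficiently large \(\beta\), there is an elementary
\(k:V_\beta\to V_{\beta'}\) with \(k(\kappa)>\beta\) and \(k(X)=k[X]\).
\end{thm}

\begin{thm}\label{thm:atomic}
Suppose \(\lambda\) is rank Berkeley. Then for all sufficiently large regular
\(\delta\) and all nonzero \(\alpha<\lambda\), the filter \(F^\alpha_\delta\) is
atomic.
\end{thm}
\begin{proof}
Take \(\kappa\) from Theorem \ref{thm:closed}, and let
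\(\delta\geq\theta_{\kappa+1}\) be regular. Let \(F=F^\alpha_\delta\), let
\(\mathbb B=P([\delta]^\alpha)/F\), and let \(X=P(\mathbb B)\).

We claim that \(\lambda\) is \(X\)-closed rank Berkeley. Given \(\gamma\) and
\(\beta\), choose a much higher rank in which \(\beta\) and \(\delta\) are
definable, for instance one whose largest ordinal codes them. Let \(j\) be an
elementary embedding of this rank into itself with
\(\max(\alpha,\gamma)<\crit(j)<\lambda\). Then \(j\) fixes \(\beta\), \(\delta\),
and \(\mathbb B\). Its fixed points form an \(\omega\)-closed unbounded set
\(C\subseteq\delta\), and \(j(s)=s\) for all \(s\in[C]^\alpha\). So every
\(A\subseteq[\delta]^\alpha\) agrees with \(j(A)\) on \([C]^\alpha\). Thus \(j\)
is the identity on \(\mathbb B\), and therefore on \(X\). The restriction of
\(j\) to \(V_\beta\) proves the claim.

Now take \(k:V_\beta\to V_{\beta'}\) as in Theorem \ref{thm:closed}, with
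\(\beta\) a large limit ordinal. Write \(\delta'\), \(\alpha'\), and \(F'\) for
the images of \(\delta\), \(\alpha\), and \(F\). By elementarity, every function
from \(V_{k(\kappa)}\) to \(\delta'\) is bounded. Since
\(P(\delta)\subseteq V_{k(\kappa)}\), the usual closing-off argument shows that
\[E=\bigcap\{k(C):C\text{ is \(\omega\)-closed unbounded in }\delta\}\]
is \(\omega\)-closed unbounded in \(\delta'\). Note that
\([E]^{\alpha'}\subseteq k(A)\) for all \(A\in F\).

If \(\langle A_x:x\in X\rangle\) is a family in \(F\), then since \(k(X)=k[X]\),
\[k\Bigl(\bigcap_{x\in X}A_x\Bigr)=\bigcap_{x\in X}k(A_x)\supseteq[E]^{\alpha'}.\]
So \(F\) is closed under intersections indexed by \(X\). By elementarity, \(F'\)
is closed under intersections indexed by \(k[X]\), and hence under those indexed
by \(X\).

For \(s\in[E]^{\alpha'}\), whether \(s\in k(A)\) depends only on the class
\([A]\in\mathbb B\). Let \(u(s)=\{[A]:s\in k(A)\}\), which is an element of
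\(X\). Each fiber of \(u\) is contained in or disjoint from each set \(k(A)\).

Suppose \(S\) is \(F\)-positive. Then \(k(S)\cap[E]^{\alpha'}\) is an
\(F'\)-positive union of fibers of \(u\). By the closure of \(F'\), some fiber
\(T\subseteq k(S)\) is positive. Applying \(k(X)=k[X]\) to singletons gives
\(k(\mathbb B)=k[\mathbb B]\). So every subset of \([\delta']^{\alpha'}\) equals
some \(k(A)\) modulo \(F'\), and \(T\) is an atom of \(F'\). By elementarity,
\(S\) contains an atom of \(F\).
\end{proof}

\section{Questions}
The strongest natural form of Theorem \ref{thm:club} would have no exceptional
regular cardinals. We have not been able to prove or refute it.
\begin{qst}
Assume there is a rank Berkeley cardinal. Is every sufficiently large regular
cardinal measurable?
\end{qst}
Our method needs an embedding that moves \(\delta\) and fixes \(\Dec(\delta)\)
pointwise, so it gives no information when \(\delta\) is definable from a member
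of \(\Dec(\delta)\). The first such case is \(\delta=\rho^+\) with \(\rho\)
measurable. Goldberg and Sargsyan \cite{Nairian} study the corresponding problem
in Nairian models.

\begin{qst}
Does the conclusion of Theorem \ref{thm:club} follow from an elementary embedding
of \(V_{\epsilon+2}\) into itself?
\end{qst}

\end{document}
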